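\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[paper=a4paper]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QM}{\mathcal{M}_*^{\leq\infty}}
\newcommand{\bb}{\mathrm{b}}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\jac}{jac}

\title[Brackets and star products on quasimodular forms]{Admissible Poisson brackets and star products on quasimodular forms: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Dumas--Royer classification of the Poisson brackets on quasimodular forms that extend the first Rankin--Cohen bracket. We also derive the associated formal deformations directly from the Moyal product, and correct their description at one value of the parameter.
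\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

To two modular forms $f$ and $g$ of weights $k$ and $\ell$, Cohen~\cite{Coh} attached a sequence of modular forms $\RC_n(f,g)$ of weights $k+\ell+2n$. The sequence begins with the product $fg$ and the Poisson bracket
\[
\RC_1(f,g)=kf\,Dg-\ell g\,Df,\qquad D=\frac1{2\pi i}\frac{d}{d\tau}.
\]
Zagier~\cite{Z94} developed the algebraic theory of these Rankin--Cohen brackets. They form a formal deformation of the algebra of modular forms; proofs can be found in~\cite{CMZ,CM,BTY,TY,LP}. Dumas and Royer~\cite{DR} classified the extensions of $\RC_1$ to quasimodular forms and built formal deformations from them. This paper gives simpler proofs of their three theorems. We follow the order and the section numbers of the arXiv version of~\cite{DR}.

Write $x=E_2$, $y=E_4$, $z=E_6$ for the Eisenstein series and put $\Delta=y^3-z^2$. The algebras of modular and quasimodular forms are $\M_*=\CC[y,z]$ and $\QM=\CC[x,y,z]$. Let $\M_k^{\leq s}$ be the space of quasimodular forms of weight $k$ and depth at most $s$. A Poisson bracket on $\QM$ is \emph{admissible} if
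\begin{enumerate}[i)]
\item it agrees with $\RC_1$ on $\M_*$;
\item it maps $\M_k^{\leq s}\times\M_\ell^{\leq t}$ into $\M_{k+\ell+2}^{\leq s+t}$ for all $k,\ell,s,t$.
\end{enumerate}
A Poisson isomorphism $\varphi$ between two such structures is \emph{modular} if $\varphi(\M_*)\subset\M_*$. Three families of admissible brackets occur. All of them take the value $-2\Delta$ at $(y,z)$, and their other values on the generators are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 & \text{value at }(x,y) & \text{value at }(x,z)\\ \hline
\{\ ,\ \}_\lambda,\ \lambda\in\CC^* & -\frac23xz+\frac{\lambda}{3}y^2 & -xy^2+\frac{\lambda}{2}yz\\
(\ ,\ )_\alpha,\ \alpha\in\CC & \alpha xz & \frac32\alpha xy^2\\
\langle\ ,\ \rangle_\mu,\ \mu\in\CC & 4xz+\mu y^2 & 6xy^2-2\mu yz
\end{array}
\]

The first two families extend to deformations of the following shape. Let $K$ be a diagonalisable derivation and $d$ any derivation. When $Kf=kf$ and $Kg=\ell g$, put
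\begin{equation}\label{eq:RC}
[f,g]^K_{d,n}=\sum_{r=0}^n(-1)^r\binom{k+n-1}{n-r}\binom{\ell+n-1}{r}\,d^rf\cdot d^{n-r}g,
\end{equation}
and extend bilinearly. On $\QM$, we say that these brackets \emph{preserve the depth} if the $n$-th one maps $\M_k^{\leq s}\times\M_\ell^{\leq t}$ into $\M_{k+\ell+2n}^{\leq s+t}$, for all values of the indices. Define a derivation $K_\alpha$ by
\[
K_\alpha x=-3\alpha x,\qquad K_\alpha y=4y,\qquad K_\alpha z=6z.
\]
It multiplies a monomial of weight $k$ and depth $s$ by $k-(3\alpha+2)s$. In particular, $W=K_{-2/3}$ is multiplication by the weight.

\begin{theoremintro}[First family]\label{thm:A}
Let $w=\{\Delta,\cdot\}_1/(12\Delta)$ and, for $a\in\CC$, let $d_a=w+axW$.
\begin{enumerate}[i)]
\item The bracket $[\ ,\ ]^W_{d_a,1}$ equals $\{\ ,\ \}_1$.
\item The brackets $[\ ,\ ]^W_{d_a,n}$ raise the weight by $2n$ and form a formal deformation of $\QM$.
\item They preserve the depth if and only if $a=0$.
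\end{enumerate}
\end{theoremintro}

\begin{theoremintro}[Second family]\label{thm:B}
Let $\alpha,b\in\CC$, $v=(\Delta,\cdot)_\alpha/(12\Delta)$ and $\delta_{\alpha,b}=v+bxK_\alpha$.
\begin{enumerate}[i)]
\item The bracket $[\ ,\ ]^{K_\alpha}_{\delta_{\alpha,b},1}$ equals $(\ ,\ )_\alpha$.
\item The brackets $[\ ,\ ]^{K_\alpha}_{\delta_{\alpha,b},n}$ form a formal deformation of $\QM$ that preserves the depth if and only if $b=0$ or $\alpha=-1/3$. For $\alpha=-1/3$ they do not depend on $b$.
\end{enumerate}
\end{theoremintro}

\begin{remark}
In~\cite{DR} the condition in ii) is just $b=0$. The case $\alpha=-1/3$, $b\neq0$ is excluded there by a computer calculation, reported to show that associativity fails at order $3$. That exclusion is incorrect, since Lemma~\ref{lem:shift} below shows that these brackets are the same as for $b=0$. For every other $\alpha$ the two statements agree.
\end{remark}

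The main result is the classification.

\begin{theoremintro}[Classification]\label{thm:C}
The admissible Poisson brackets on $\QM$ are exactly the members of the three families. Each of them is Poisson modular isomorphic to exactly one of $\{\ ,\ \}_1$, $\langle\ ,\ \rangle_1$ and the brackets $(\ ,\ )_\alpha$, $\alpha\in\CC$.
\end{theoremintro}

\begin{remark}
As in~\cite{DR}, the Jacobi identity reduces to a small system of equations. The work lies in deciding which solutions are isomorphic. For this, \cite{DR} determines the Poisson automorphisms of $\M_*$ through a case analysis and a pair of partial differential equations. It then separates the brackets by computing Poisson centres and by three further comparisons. We use one observation instead: a modular isomorphism must commute with Serre's derivative $\vartheta$. The equation $6\vartheta^2y=y^2$ then shows that it fixes $y$, and a single identity separates all the brackets. Poisson--Ore extensions and Poisson centres are not needed, and we do not revisit the side results of~\cite{DR} on centres and unimodularity.
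\end{remark}

\begin{remark}
For Theorems~\ref{thm:A} and~\ref{thm:B}, associativity is imported in~\cite{DR} from Zagier~\cite{Z94} and Connes and Moscovici~\cite{CM}. We prove it here. The idea that Rankin--Cohen brackets are the terms of a Moyal product is not new: see Ovsienko~\cite{Ovs}, Olver and Sanders~\cite{OS}, and Bieliavsky, Tang and Yao~\cite[\S3]{BTY}. Our version writes down the two commuting derivations over an arbitrary graded algebra. It therefore needs no hypergeometric identity and no transfer from functions to abstract algebras.
\end{remark}

\section{Modular and algebraic background}

\subsection{Quasimodular forms}
We recall the classical facts that we use; see~\cite{Z08}. The series $x,y,z$ are algebraically independent, of weights $2,4,6$, and the depth is the degree in $x$. Serre's derivative, given in weight $k$ by $\vartheta f=Df-\frac{k}{12}xf$, is a derivation of $\M_*$ that raises the weight by $2$. Ramanujan's equations give
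\[
\vartheta y=-\tfrac13z,\qquad \vartheta z=-\tfrac12y^2,\qquad\text{hence}\qquad \vartheta\Delta=0,\qquad 6\vartheta^2y=y^2.
\]
In weights $k$ and $\ell$ we have $\RC_1(f,g)=kf\vartheta g-\ell g\vartheta f$. Thus $\RC_1$ is a skew-symmetric biderivation of $\M_*$ with $\RC_1(y,z)=-2\Delta$, and for all $f,g\in\M_*$,
\begin{equation}\label{eq:basic}
\RC_1(f,g)=-2\Delta\jac(f,g),\qquad \RC_1(\Delta,f)=12\Delta\,\vartheta f,
\end{equation}
where $\jac(f,g)=\partial_yf\,\partial_zg-\partial_zf\,\partial_yg$. Recovering $\vartheta$ from the bracket in this way goes back to~\cite[Eq.~(38)]{Z94}.

\subsection{Poisson brackets and deformations}
A Poisson bracket is a skew-symmetric biderivation that satisfies the Jacobi identity. On $\CC[x,y,z]$, a skew-symmetric biderivation is specified by three arbitrary values at $(y,z)$, $(x,y)$ and $(x,z)$. The Jacobi sum is alternating and is a derivation in each argument, so it suffices to test it at $(x,y,z)$.

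A formal deformation of a commutative $\CC$-algebra $B$ is a sequence of bilinear maps $\mu_n\colon B\times B\to B$, with $\mu_0$ the product, such that $\sum_n\mu_n\hbar^n$ defines an associative product on $B[[\hbar]]$. The standard example is the Moyal product.

\begin{lemma}\label{lem:moyal}
Let $P,Q$ be commuting derivations of $B$. Let $m\colon B\otimes B\to B$ be the product and $\Omega=P\otimes Q-Q\otimes P$. Then
\begin{equation}\label{eq:moyal}
f*g=m\bigl(e^{\hbar\Omega}(f\otimes g)\bigr)=\sum_{n\geq0}\hbar^n\sum_{r=0}^n\frac{(-1)^r}{r!\,(n-r)!}\,P^{n-r}Q^rf\cdot P^rQ^{n-r}g
\end{equation}
defines an associative product on $B[[\hbar]]$.
\end{lemma}

\begin{proof}
Let $\Omega_{ij}$ denote $\Omega$ acting on the factors $i$ and $j$ of $B^{\otimes3}$. These operators commute. By the Leibniz rule,
\[
\Omega(m\otimes1)=(m\otimes1)(\Omega_{13}+\Omega_{23}),\qquad \Omega(1\otimes m)=(1\otimes m)(\Omega_{12}+\Omega_{13}).
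\]
So $(f*g)*h$ and $f*(g*h)$ are both obtained by multiplying the three factors of $e^{\hbar(\Omega_{12}+\Omega_{13}+\Omega_{23})}(f\otimes g\otimes h)$.
\end{proof}

\section{Poisson structures on quasimodular forms}

In this section we prove Theorem~\ref{thm:C}.

\subsection{The three families}\label{sec:families}
The space $\M_8^{\leq1}$ has basis $xz,y^2$, and $\M_{10}^{\leq1}$ has basis $xy^2,yz$. By the Leibniz rule, a skew-symmetric biderivation therefore satisfies the two admissibility conditions if and only if
\[
\{y,z\}=-2\Delta,\qquad \{x,y\}=\alpha xz+\beta y^2,\qquad \{x,z\}=\gamma xy^2+\varepsilon yz
\]
for some scalars $\alpha,\beta,\gamma,\varepsilon$. The three terms of the Jacobi sum are
\begin{align*}
\{x,\{y,z\}\}&=-6y^2\{x,y\}+4z\{x,z\},\\
\{y,\{z,x\}\}&=\gamma y^2\{x,y\}+2\varepsilon y\Delta,\\
\{z,\{x,y\}\}&=-\alpha z\{x,z\}+4\beta y\Delta.
\end{align*}
Only the monomials $xy^2z$, $y^4$ and $yz^2$ appear. Their coefficients in the sum vanish if and only if
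\[
\gamma=\tfrac32\alpha\qquad\text{and}\qquad \tfrac32\beta(4-\alpha)=4\beta+2\varepsilon=\varepsilon(4-\alpha).
\]
If $\alpha=4$, the last two equations say that $\varepsilon=-2\beta$. If $\alpha\neq4$, they say that $\varepsilon=\frac32\beta$ and $\beta(3\alpha+2)=0$. An admissible bracket is thus determined by $(\alpha,\beta)$, and we denote it by $\bb_{\alpha,\beta}$. The complete list is
\begin{equation}\label{eq:list}
\bb_{\alpha,0}=(\ ,\ )_\alpha\quad(\alpha\in\CC),\qquad
\bb_{-2/3,\beta}=\{\ ,\ \}_{3\beta},\quad \bb_{4,\beta}=\langle\ ,\ \rangle_\beta\quad(\beta\neq0).
\end{equation}

\subsection{Classification}

\begin{proposition}\label{prop:iso}
The admissible brackets $\bb_{\alpha,\beta}$ and $\bb_{\alpha',\beta'}$ are Poisson modular isomorphic if and only if $\alpha=\alpha'$ and $\beta=\eta\beta'$ for some $\eta\in\CC^*$.
\end{proposition}

\begin{proof}
If the condition holds, $(x,y,z)\mapsto(\eta x,y,z)$ is a Poisson modular isomorphism from $\bb_{\alpha,\beta}$ to $\bb_{\alpha',\beta'}$. Conversely, let $\varphi$ be any such isomorphism.

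Since $\varphi(y)$ and $\varphi(z)$ do not involve $x$, the Jacobian determinant of $\varphi$ is the product of $\eta=\partial_x\varphi(x)$ and $c=\jac(\varphi(y),\varphi(z))$. As $\varphi$ is invertible, this product is a nonzero constant, and so are both factors. In particular $\varphi(x)=\eta x+F$ with $F\in\M_*$.

Applying $\varphi$ to $\RC_1(y,z)=-2\Delta$ and using~\eqref{eq:basic}, we get $\varphi(\Delta)=c\Delta$. Applying it to $\RC_1(\Delta,f)=12\Delta\vartheta f$ and dividing by $12c\Delta$, we get
\[
\vartheta\varphi=\varphi\vartheta\quad\text{on }\M_*.
\]
Hence $h=\varphi(y)$ is a nonconstant solution of $6\vartheta^2h=h^2$. If $k\geq4$ is the highest weight occurring in $h$, this equation forces $2k\leq k+4$. So $h=c_1y+c_0$ with $c_1\neq0$. The equation becomes $c_1y^2=(c_1y+c_0)^2$, whence $\varphi(y)=y$. Since $z=-3\vartheta y$, we also have $\varphi(z)=z$.

The identity $\varphi(\bb_{\alpha,\beta}(x,y))=\bb_{\alpha',\beta'}(\varphi(x),y)$ now reads
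\[
\alpha(\eta x+F)z+\beta y^2=\eta(\alpha'xz+\beta'y^2)+2\Delta\,\partial_zF.
\]
The coefficient of the monomial $xz$ gives $\alpha=\alpha'$. The monomial $y^2$ occurs in no multiple of $z$ or of $\Delta$, so its coefficient gives $\beta=\eta\beta'$.
\end{proof}

Thus the isomorphism class of a bracket in the list~\eqref{eq:list} records exactly the value of $\alpha$ and whether $\beta$ vanishes. This proves Theorem~\ref{thm:C}.

\section{Star products on quasimodular forms}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}. We write $(k)_j=k(k+1)\cdots(k+j-1)$, so that~\eqref{eq:RC} becomes
\begin{equation}\label{eq:RC2}
[f,g]^K_{d,n}=\sum_{r=0}^n\frac{(-1)^r}{r!\,(n-r)!}\,(k+r)_{n-r}\,d^rf\cdot(\ell+n-r)_r\,d^{n-r}g.
\end{equation}

\subsection{Associativity}
The following statement is known~\cite{CMZ,CM}.

\begin{proposition}\label{prop:assoc}
Let $A=\bigoplus_{k\in\CC}A_k$ be a commutative graded $\CC$-algebra, and let $K$ be the derivation acting as $k$ on $A_k$. If $d$ is a derivation with $dA_k\subset A_{k+2}$ for all $k$, then the brackets $[\ ,\ ]^K_{d,n}$ form a formal deformation of $A$.
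\end{proposition}

\begin{proof}
Define three derivations of $B=A[p,p^{-1},q]$ by the following table. (If one pictures $f\in A_k$ as a homogeneous function $p^{-k}f(q/p)$, then $P$ and $Q$ are $-\partial_p$ and $\partial_q$.)
\[
\begin{array}{c|ccc}
 & f\in A & p & q\\ \hline
P & p^{-1}Kf+q\,df & -1 & 0\\
Q & p\,df & 0 & 1\\
N & 0 & 0 & p
\end{array}
\]
They satisfy
\[
[P,Q]=0,\qquad [N,Q]=0,\qquad [N,P]=Q.
\]
Indeed, for $f\in A_k$ we have $PQf=QPf=(k+1)df+pq\,d^2f$, $[N,Q]f=0$ and $[N,P]f=p\,df$. On $p$ and $q$, the only nonzero term in these commutators is $PNq=-1$.

Lemma~\ref{lem:moyal} gives an associative product $*$ on $B[[\hbar]]$. The operator $N\otimes1+1\otimes N$ commutes with $\Omega$, because the commutator is $Q\otimes Q-Q\otimes Q$. So $N$ is a derivation of $*$. For $f\in A_k$ and $g\in A_\ell$ it follows that $N(f*g)=0$. This means that $f*g$ does not involve $q$, and we may compute it modulo $q$.

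The ideal $qB$ is stable under $P$, and $P(p^jh)\equiv(i-j)p^{j-1}h\pmod q$ for $h\in A_i$. Starting from $Q^rf=p^rd^rf$, where $d^rf\in A_{k+2r}$, and likewise for $g$, we find modulo $q$
\[
P^{n-r}Q^rf\equiv(k+r)_{n-r}\,p^{2r-n}d^rf,\qquad
P^rQ^{n-r}g\equiv(\ell+n-r)_r\,p^{n-2r}d^{n-r}g.
\]
The powers of $p$ cancel in~\eqref{eq:moyal}, and comparison with~\eqref{eq:RC2} gives $f*g=\sum_n[f,g]^K_{d,n}\hbar^n$. Hence the product defined by the brackets is the restriction of $*$ to $A[[\hbar]]$, and it is associative.
\end{proof}

\subsection{Extension of the first two families}\label{sec:two}
We treat both families at once. Take either $\alpha=-2/3$ and $\lambda=1$, or $\alpha$ arbitrary and $\lambda=0$. Put $K=K_\alpha$, and let $u$ be the derivation of $\QM$ that extends $\vartheta$ with $ux=-\lambda y/12$. Checking the three pairs of generators shows that
\[
\bb_{\alpha,\lambda/3}(f,g)=Kf\cdot ug-uf\cdot Kg.
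\]
For $f=\Delta$ the right side is $12\Delta\,ug$. So $u=w$ in the first case and $u=v$ in the second. The right side does not change when $u$ is replaced by $\delta=u+cxK$ with $c\in\CC$. This proves part i) of both theorems.

The derivation $\delta$ raises the weight by $2$, so $[\ ,\ ]^K_{\delta,n}$ raises it by $2n$. The derivation $u$ does not raise the degree in $x$, so the brackets preserve the depth when $c=0$. For general $c$, the coefficient of $x$ in $\delta y$ is $4cy$, and the coefficient of $x^2$ in $\delta^2y$ is $4c^2(4-3\alpha)y$. The coefficient of $x^2$ in
\[
[y,y]^K_{\delta,2}=20\,y\,\delta^2y-25\,(\delta y)^2
\]
is therefore $-80c^2(3\alpha+1)y^2$. So the depth can be preserved only if $c(3\alpha+1)=0$.

In the first case $3\alpha+1\neq0$, and Proposition~\ref{prop:assoc} applies to every $d_a$, with the grading by weight. This completes the proof of Theorem~\ref{thm:A}.

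In the second case $vx=0$, so $v$ has degree $2$ for the grading by eigenvalues of $K_\alpha$. Proposition~\ref{prop:assoc} then shows that the brackets form a formal deformation when $b=0$. To complete the proof of Theorem~\ref{thm:B}, it remains to show that they do not depend on $b$ when $\alpha=-1/3$.

\begin{remark}
In~\cite{DR} the term added to $u$ is described as a derivation $\pi$ that raises the weight by $2$ and satisfies $Kf\cdot\pi g=Kg\cdot\pi f$. These are the multiples of $xK$. Indeed, $4y\,\pi z=6z\,\pi y$ forces $y$ to divide $\pi y$, so $\pi y=4cxy$, and then taking $g=y$ gives $\pi=cxK$.
\end{remark}

\subsection{The exceptional value}
When $\alpha=-1/3$ we have $K_\alpha x=x$ and $vx=0$. The next lemma, applied with $d=v$ and $\psi=bx$, therefore finishes the proof. It uses the cancellation of exponentials familiar from Cohen--Kuznetsov series; compare~\cite{Z94} and~\cite[\S2.2]{CDMR}.

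\begin{lemma}\label{lem:shift}
In the setting of Proposition~\ref{prop:assoc}, let $\psi\in A_1$ satisfy $d\psi=0$, and put $\delta=d+\psi K$. Then $[\ ,\ ]^K_{\delta,n}=[\ ,\ ]^K_{d,n}$ for all $n$.
\end{lemma}

\begin{proof}
Let $f\in A_k$. Then $\delta(\psi^jd^if)=\psi^jd^{i+1}f+(k+2i+j)\psi^{j+1}d^if$, and induction on $r$ gives
\begin{equation}\label{eq:iter}
\frac{\delta^rf}{r!}=\sum_{i+j=r}(k+i)_j\,\frac{\psi^j}{j!}\,\frac{d^if}{i!}.
\end{equation}
The inductive step is trivial for $j=0$. For $j\geq1$ it is the identity
\[
i(k+i-1)+j(k+2i+j-1)=(i+j)(k+i+j-1)
\]
multiplied by $(k+i)_{j-1}/(i!\,j!)$. Now fix $n$ and, for $\partial\in\{d,\delta\}$, put
\[
f_\partial(X)=\sum_{r=0}^n(k+r)_{n-r}\,\partial^rf\,\frac{X^r}{r!}.
\]
Since $(k+i)_j(k+r)_{n-r}=(k+i)_{n-i}$ when $i+j=r$, equation~\eqref{eq:iter} says that
\[
f_\delta(X)\equiv e^{\psi X}f_d(X)\pmod{X^{n+1}}.
\]
The same holds for $g\in A_\ell$. By~\eqref{eq:RC2}, $[f,g]^K_{\partial,n}$ is the coefficient of $X^n$ in $f_\partial(-X)g_\partial(X)$. In this product the two exponentials cancel.
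\end{proof}

\subsection{The third family}
It is noted in~\cite[\S4.3]{DR} that, for $\mu\neq0$, the bracket $\langle f,g\rangle_\mu$ cannot be written as $\kappa(f)f\,\delta g-\kappa(g)g\,\delta f$ with $\kappa$ scalar-valued and $\delta$ a derivation of $\QM$. One evaluation shows this. Such a formula would make the polynomial $\langle x,\Delta\rangle_\mu$ vanish at the point $(x,y,z)=(0,1,1)$, where $x=\Delta=0$. But $\langle x,\Delta\rangle_\mu=3\mu y^4+4\mu yz^2$ takes the value $7\mu$ there.

\end{document}
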